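\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of continuity for equations\\ with weakly singular nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jarohs, Kassmann and Weth that bounded weak solutions of nonlocal equations with weakly singular, anisotropic kernels have a uniform modulus of continuity. The proof needs no growth lemma and no decay of oscillation. We show that subtracting from a localized solution a small multiple of one of its averages reduces the supremum norm by a fixed factor. Repeating this step expands the solution in a uniformly convergent series of Lipschitz functions. A short proof of the accompanying boundedness theorem is included.
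\end{abstract}

\section{Introduction}\label{sec:intro}

This note is concerned with the continuity of weak solutions to
\begin{equation}\label{eq:main}
\op u=Wu+f\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is open, $W$ and $f$ are locally bounded in $\Omega$, and
\[
\op u(x)=\int_{\R^N}\big(u(x)-u(y)\big)K(x,y)\,dy .
\]
The kernel $K$ is only measurable. We suppose that there are $\Lambda\ge1$ and a measurable function $j:\R^N\setminus\{0\}\to[0,\infty)$ with
\begin{equation}\label{K}\tag{K}
\Lambda^{-1}j(y-x)\le K(x,y)\le\Lambda j(y-x)\qquad(x\ne y).
\end{equation}
Jarohs, Kassmann and Weth \cite{JKW} proved that bounded weak solutions are continuous for a class of functions $j$ which may be barely non-integrable at the origin and may vanish on large sets near it. Our purpose is to give a simpler proof of their theorem, with the same hypotheses and conclusions.

We keep the labels of \cite{JKW}. The singularity of $j$ is limited by the condition
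\begin{equation}\label{A1}\tag{A1$_\gamma$}
\int_{\R^N}\min\{1,|z|^\gamma\}\,j(z)\,dz<\infty .
\end{equation}
The kernel need not be symmetric. Writing $K_s(x,y)=\frac12(K(x,y)+K(y,x))$ and $K_a=K-K_s$, we require, with the convention $0/0=0$, that
\begin{equation}\label{Kas}\tag{K$_{as}$}
A_K:=\sup_{x\in\R^N}\int_{\R^N}\frac{K_a(x,y)^2}{K_s(x,y)}\,dy<\infty .
\end{equation}
This is automatic if $K$ is symmetric or $j$ is integrable.

\begin{definition}\label{def:sol}
(i) A function $u\in L^2_{\loc}(\R^N)$ belongs to $V(\Omega|\R^N)$ if
\[
\iint_{\R^{2N}\setminus(\Omega^c\times\Omega^c)}\big(u(x)-u(y)\big)^2j(y-x)\,dy\,dx<\infty .
\]
For bounded $\Omega$, the subspace of functions vanishing a.e.\ in $\Omega^c$ is denoted by $V_\Omega(\R^N)$.

(ii) A function $u\in V(\Omega|\R^N)$ is a \emph{weak solution} of \eqref{eq:main} if, for all $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:weak}
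\cE(u,\phi):=\lim_{\eps\to0}\iint_{|x-y|>\eps}\big(u(x)-u(y)\big)\phi(x)K(x,y)\,dy\,dx=\int_\Omega(Wu+f)\phi\,dx .
\end{equation}
\end{definition}

In \cite{JKW} the form $\cE$ is written without the truncation. The limit equals that integral whenever the latter converges absolutely, and it is the usual symmetrized form if $K$ is symmetric.

The first of the two theorems of \cite{JKW} gives boundedness. It is not needed for the second, but we include it because it follows quickly from a lemma that we use anyway.

\begin{thm}\label{thm:bounded}
Assume \eqref{K}, \eqref{Kas} and \eqref{A1} with $\gamma\le2$. Let $\Omega$ be bounded, and let $f,W\in L^\infty(\Omega)$ with $\Lambda\|W^+\|_{L^\infty(\Omega)}<\int_{\R^N}j\,dz\le\infty$. If $u\in V(\Omega|\R^N)\cap L^\infty(\Omega^c)$ satisfies \eqref{eq:weak} for all $\phi\in V_\Omega(\R^N)$, then
\begin{equation}\label{eq:bounded}
\|u\|_{L^\infty(\Omega)}\le C\big(\|f\|_{L^\infty(\Omega)}+\|u\|_{L^\infty(\Omega^c)}+\|u\|_{L^2(\Omega)}\big)
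\end{equation}
with $C$ independent of $u$ and $f$. For symmetric $K$ and $W\le0$, the estimate holds without $\|u\|_{L^2(\Omega)}$.
\end{thm}

If $\Omega$ has a continuous boundary, then $C_c^\infty(\Omega)$ is dense in $V_\Omega(\R^N)$ by \cite[Theorem 3.76]{F20}, and every weak solution satisfies \eqref{eq:weak} on this larger space. The proof in \cite{JKW} needs the same class of test functions, see Theorem 3.1 and Remark 3.2(iii) there.

For continuity one assumes that
\begin{equation}\label{A2}\tag{A2}
\int_{\R^N}j(z)\,dz=\infty,
\end{equation}
and that one of two further conditions holds for some $R_0>0$. The first asks for constants $c_0,\sigma\in(0,1)$ such that
\begin{equation}\label{A31}\tag{A3$_1$}
c_0\le\frac{j(z)}{j(y)}\le c_0^{-1}\qquad\text{if }y,z\in B_{R_0}\setminus\{0\}\text{ and }1-\sigma\le\frac{|z|}{|y|}\le1+\sigma .
\end{equation}
The second asks that $j\in BV_{\loc}(B_{R_0}\setminus\{0\})$ and that, for some $M>0$,
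\begin{equation}\label{A32}\tag{A3$_2$}
\|Dj\|(B_R\setminus\overline{B_r})\le\frac Mr\int_{B_r^c}j(z)\,dz\qquad\text{if }0<r<R<R_0 .
\end{equation}
For example, $|z|^{-N}1_{B_1}(z)$ satisfies \eqref{A31}, and its restriction to a circular cone satisfies \eqref{A32}. We can now state the main theorem, which is \cite[Theorem 1.5]{JKW}.

\begin{thm}\label{thm:main}
Assume \eqref{K}, \eqref{Kas}, \eqref{A1} with $\gamma\in(0,1)$, \eqref{A2}, and one of \eqref{A31}, \eqref{A32}. Let $f,W\in L^\infty_{\loc}(\Omega)$. Then each weak solution $u\in V(\Omega|\R^N)\cap L^\infty(\R^N)$ of \eqref{eq:main} agrees a.e.\ in $\Omega$ with a continuous function. Given open sets $A\Subset B\Subset\Omega$, this function satisfies
\[
|u(x)-u(y)|\le\omega(|x-y|)\big(\|u\|_{L^\infty(\R^N)}+\|f\|_{L^\infty(B)}\big)\qquad(x,y\in A),
\]
where $\omega:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, $\omega(0)=0$, and $\omega$ does not depend on $u$ or $f$.
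\end{thm}

We also obtain the more general form \cite[Theorem 5.1]{JKW}, in which $u$ is only locally bounded and \eqref{Kas} is weakened.

Let us describe the argument. After a cutoff and a normalization, the solution becomes a compactly supported function $w$ with $|w|\le1$ such that $\op w$ is bounded on all of $\R^N$. We average $w$ against a probability density $p$ made from a piece of $j$, setting $Pw(x)=\int w(y)p(y-x)\,dy$, and we prove that
\begin{equation}\label{eq:idea}
|w-\theta Pw|\le1-\theta/2
\end{equation}
for a small fixed $\theta>0$. The upper bound is trivial where $Pw\ge\frac12$. Where $Pw<\frac12$, the values of $w$ seen by the kernel lie well below $1$ on average, and a maximum principle applies. The function $Pw$ is Lipschitz, and $\op(w-\theta Pw)$ is again bounded. So the step can be repeated on the remainder.

We now compare this with earlier work. For kernels of fractional order with measurable coefficients, H\"older estimates were obtained by Bass and Levin \cite{BaLe02} with probabilistic tools, by Silvestre \cite{Sil06} with a growth lemma, and by Kassmann \cite{Kas09} with Moser's iteration. Kassmann and Mimica \cite{KaMi17} carried the first two methods over to weakly singular kernels, using the mass of $j$ outside a ball as the scale. The recent Schauder estimates for the logarithmic Laplacian in \cite{BRSS26} take their continuity result as a starting point. The only proof of Theorem \ref{thm:main} known to us is the one in \cite{JKW}, which continues the line of \cite{Sil06,KaMi17}. It establishes a growth lemma by a barrier argument, separately under \eqref{A31} and \eqref{A32}. It then uses an alternative on the measure of level sets to reduce the oscillation on nested balls, and finally constructs a continuous representative. Here \eqref{eq:idea} replaces all of these steps. The conditions \eqref{A31} and \eqref{A32} serve only to define $p$, and both the representative and the modulus are read off from a series.

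Several ingredients are borrowed. The gain from the nonlocal term in the maximum principle is the mechanism of \cite{Sil06}. Its use for weak solutions, through positive parts and the G{\aa}rding inequality of \cite{FKV15}, is taken from \cite{JKW}. So are the translation estimate in $BV$ and the idea of working along special radii \cite[Proposition 4.2]{JKW}, although we find these radii by maximization, as one finds P\'olya peaks. The final iteration is the one in the classical proofs of the Tietze extension theorem and the open mapping theorem, see \cite{Gra86}. To our knowledge, the estimate \eqref{eq:idea} and its use in such an iteration are new.

Section \ref{sec:prelim} contains the facts about $\cE$ that we need. Theorem \ref{thm:bounded} is proved in Section \ref{sec:bounded}, which the later sections do not use. In Section \ref{sec:approx} we prove \eqref{eq:idea} in the form of an approximation lemma, and in Section \ref{sec:proof} we deduce Theorem \ref{thm:main}.

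\section{Preliminaries}\label{sec:prelim}

In this section we assume \eqref{K} and \eqref{A1} with $\gamma\le2$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, and we put
\[
L(r)=\int_{|z|>r}j(z)\,dz,\qquad [v]^2=\iint\big(v(x)-v(y)\big)^2K_s(x,y)\,dy\,dx .
\]
Integrals without a domain are over the whole space. Note that $L(r)$ is finite for $r>0$.

\subsection{Function spaces and the bilinear form}

At no extra cost we replace \eqref{Kas} by a weaker condition from \cite{FKV15}: there is a symmetric kernel $\tilde k\ge0$ such that, for all $v\in V(\R^N|\R^N)$,
\begin{equation}\label{Kt}\tag{$\widetilde{\mathrm K}_{as}$}
\iint\big(v(x)-v(y)\big)^2\tilde k(x,y)\,dy\,dx\le[v]^2,\qquad A_K:=\sup_{x}\int\frac{K_a(x,y)^2}{\tilde k(x,y)}\,dy<\infty .
\end{equation}
Condition \eqref{Kas} is the case $\tilde k=K_s$.

Let $H$ be the space of compactly supported $v\in L^2(\R^N)$ with $[v]<\infty$. It contains all compactly supported Lipschitz functions. For $v,\phi\in H$, symmetrizing the truncated integrals in \eqref{eq:weak} gives
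\[
\cE(v,\phi)=\frac12\iint\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)K_s\,dy\,dx+\iint\big(v(x)-v(y)\big)\phi(x)K_a\,dy\,dx .
\]
By the Cauchy--Schwarz inequality both integrals converge absolutely, and the second is at most $A_K^{1/2}[v]\|\phi\|_2$ in modulus. Thus $\cE(v,\cdot)$ is continuous for the norm $[\phi]+\|\phi\|_2$, and we have the G{\aa}rding inequality
\begin{equation}\label{eq:garding}
\cE(\phi,\phi)\ge\tfrac14[\phi]^2-A_K\|\phi\|_2^2\qquad(\phi\in H).
\end{equation}
Under \eqref{Kas}, the same formula shows that $\cE(u,\cdot)$ is continuous on $V_\Omega(\R^N)$ for $u\in V(\Omega|\R^N)$ and bounded $\Omega$.

For $w\in H$ and $a>0$, we write $|\op w|\le a$ if there is a measurable function $g$ with $|g|\le a$ and
\begin{equation}\label{eq:global}
\cE(w,\phi)=\int g\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
Then \eqref{eq:global} holds for all $\phi\in H$. Indeed, the mollifications $\phi_\eps$ converge to $\phi$ in $L^1$ and $L^2$. Moreover, $[\phi_\eps-\phi]\to0$ by dominated convergence, since $[v]^2$ is comparable to $\int\|v(\cdot+z)-v\|_2^2\,j(z)\,dz$ and mollification is a contraction of $L^2$ commuting with translations.

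\subsection{Testing with a positive part}

The next inequality is our form of the maximum principle.

\begin{lem}\label{lem:test}
Assume \eqref{Kt}. Let $\Omega$ be bounded, $u\in V(\Omega|\R^N)$ and $t\in\R$, and suppose that $h:=u-t\le0$ a.e.\ in $\Omega^c$. Then $h^+\in V_\Omega(\R^N)\subset H$, and
\[
\cE(u,h^+)\ge\tfrac14[h^+]^2-A_K\|h^+\|_2^2+\iint h^+(x)h^-(y)K(x,y)\,dy\,dx .
\]
\end{lem}

\begin{proof}
The first claim follows from $|h^+(x)-h^+(y)|\le|u(x)-u(y)|$. Since $h=h^+-h^-$ and $h^+h^-=0$,
\[
\big(u(x)-u(y)\big)h^+(x)=\big(h^+(x)-h^+(y)\big)h^+(x)+h^+(x)h^-(y).
\]
Integrate against $K$ over $\{|x-y|>\eps\}$ and let $\eps\to0$. The first term on the right gives $\cE(h^+,h^+)$, to which \eqref{eq:garding} applies. The second converges monotonically.
\end{proof}

\section{Boundedness of solutions}\label{sec:bounded}

As in \cite{JKW}, which builds on \cite{FJW22}, we split off a bounded part of the kernel. One splitting covers the three cases distinguished in \cite{JKW}.

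\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $m=\|W^+\|_{L^\infty(\Omega)}$, and let $S$ be the sum of the three norms on the right of \eqref{eq:bounded}. For $\tau>0$ consider the symmetric set $E=\{z:j(z)+j(-z)\le\tau\}$. Then $j1_E$ is bounded and integrable. The kernel $K'(x,y)=K(x,y)1_{E^c}(y-x)$ satisfies \eqref{K} with $j1_{E^c}$. Since $|K_a|\le K_s$, it satisfies \eqref{Kas} with
\[
A_{K'}\le\min\big\{A_K,\ \Lambda\|j1_{E^c}\|_1\big\}.
\]
As $\tau\to\infty$ we have $\|j1_E\|_1\to\int j\,dz$, and $A_{K'}\to0$ if this limit is finite. So we can fix $\tau$ with
\[
\delta:=\Lambda^{-1}\|j1_E\|_1-A_{K'}-m>0 .
\]
Let $t\ge S$ and $\phi=(u-t)^+$, so that $0\le\phi^2\le u\phi$. We apply Lemma \ref{lem:test} to $K'$. For $K-K'$ we use \eqref{K} and the bound $\int|u(y)|(j1_E)(y-x)\,dy\le(\|j1_E\|_1+\|j1_E\|_2)S$. This gives
\[
\int(mu+S)\phi\,dx\ge\cE(u,\phi)\ge-A_{K'}\int u\phi\,dx+\int\big(\Lambda^{-1}\|j1_E\|_1\,u-C_1S\big)\phi\,dx
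\]
with $C_1=\Lambda(\|j1_E\|_1+\|j1_E\|_2)$. Hence $\int(\delta u-(C_1+1)S)\phi\,dx\le0$. For $t=\max\{1,(C_1+1)/\delta\}S$ the integrand is at least $\delta\phi^2$, so $u\le t$. The same bound holds for $-u$, and \eqref{eq:bounded} follows.

Now let $K$ be symmetric and $W\le0$, and take $t=\|u\|_{L^\infty(\Omega^c)}$, $\phi=(u-t)^+$. Since $A_K=0$, Lemma \ref{lem:test} gives $\frac14[\phi]^2\le\|f\|_{L^\infty(\Omega)}|\Omega|^{1/2}\|\phi\|_2$. Choose $\eps>0$ with $L(\eps)>0$ and an integer $n>\diam(\Omega)/\eps$. For $|z|>\eps$ we have
\[
\|\phi\|_2\le\|\phi(\cdot+nz)-\phi\|_2\le n\|\phi(\cdot+z)-\phi\|_2 .
\]
Squaring and integrating against $j$ yields the Poincar\'e inequality $L(\eps)\|\phi\|_2^2\le\Lambda n^2[\phi]^2$. Thus $\|\phi\|_2\le C\|f\|_{L^\infty(\Omega)}$. Arguing likewise for $-u$, we get $\|u\|_{L^2(\Omega)}\le C(\|f\|_{L^\infty(\Omega)}+t)$, which we insert in \eqref{eq:bounded}.
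\end{proof}

\section{The approximation lemma}\label{sec:approx}

From now on we assume \eqref{K}, \eqref{Kt}, \eqref{A1} with $\gamma\in(0,1)$, \eqref{A2}, and one of \eqref{A31}, \eqref{A32}. For $a>0$ let
\[
\cS(a)=\{w\in H:\ |w|\le1,\ |\op w|\le a\}.
\]

\begin{thm}[Approximation lemma]\label{thm:approx}
There is $\kappa\in(0,1)$ with the following property. For every $a>0$ there are $a',\ell>0$ such that each $w\in\cS(a)$ can be written as
\[
w=v+\kappa w',
\]
where $w'\in\cS(a')$, $|v|\le1$, and $v$ is Lipschitz with constant $\ell$.
\end{thm}

We first construct the densities against which $w$ is averaged.

\begin{prop}\label{prop:density}
There is $C_0\ge1$ such that, for arbitrarily large $\lambda$, there is a compactly supported probability density $p\in BV(\R^N)$ whose total variation $\ell=\|Dp\|(\R^N)$ satisfies
\begin{equation}\label{eq:density}
\lambda p\le\Lambda^{-1}j\qquad\text{and}\qquad\Lambda\int\min\{2,\ell|z|\}\,j(z)\,dz\le C_0\lambda .
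\end{equation}
\end{prop}

\begin{proof}
The function $L$ is continuous and nonincreasing. As $s\to0$, we have $L(s)\to\infty$ by \eqref{A2}, and $s^\gamma L(s)\to0$ by \eqref{A1} and dominated convergence. Put $R=R_0/3$, and let $\rho\in(0,R)$ be so small that $L(\rho)>2L(R)$. Let $r$ be a point at which $s^\gamma L(s)$ attains its maximum on $(0,\rho]$. Then $L(s)\le(r/s)^\gamma L(r)$ for $s\le r$, and therefore
\begin{equation}\label{eq:radius}
L(r/2)\le2L(r),\qquad\int\min\Big\{1,\frac{|z|}r\Big\}j(z)\,dz=\frac1r\int_0^rL(s)\,ds\le\frac{L(r)}{1-\gamma}.
\end{equation}
On the annulus $U=\{r<|z|<R\}$, the integral of $j$ lies between $L(r)/2$ and $L(r)$. We claim that there is a compactly supported $k\in BV(\R^N)$ with
\begin{equation}\label{eq:k}
0\le k\le j,\qquad\|k\|_1\ge cL(r),\qquad\|Dk\|(\R^N)\le CL(r)/r,
\end{equation}
where $c,C>0$ do not depend on $\rho$ or $r$.

If \eqref{A31} holds, let $k=c_0(j1_U)*\eta_{\sigma r}$, where $\eta_{\sigma r}$ is a standard mollifier supported in $B_{\sigma r}$. For $y\in U$ and $|z-y|<\sigma r$ we have $0<|z|<R_0$ and $1-\sigma<|z|/|y|<1+\sigma$, so $c_0j(y)\le j(z)$. Hence $k\le j$. Moreover, $\|k\|_1\ge c_0L(r)/2$ and $\|\nabla k\|_1\le\|\nabla\eta_1\|_1L(r)/(\sigma r)$.

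If \eqref{A32} holds, let $k=\zeta j$, where $\zeta\in C_c^\infty(B_{2R}\setminus\overline{B_{r/2}})$ satisfies $1_U\le\zeta\le1$ and $|\nabla\zeta|\le4/r$. Then $k\le j$ and $\|k\|_1\ge L(r)/2$. By the product rule and \eqref{eq:radius},
\[
\|Dk\|(\R^N)\le\frac{2M+4}{r}L(r/2)\le\frac{4M+8}{r}L(r).
\]

Now take $p=k/\|k\|_1$ and $\lambda=\|k\|_1/\Lambda$. By \eqref{eq:k} we have $\lambda p\le\Lambda^{-1}j$, $\ell\le C/(cr)$ and $L(r)\le\Lambda\lambda/c$. The second inequality in \eqref{eq:density} thus follows from \eqref{eq:radius}. Finally, $\lambda\ge cL(\rho)/\Lambda\to\infty$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Set $\theta=1/(8C_0)\le\frac18$ and $\kappa=1-\theta/2$. Given $a$, choose $\lambda$, $p$ and $\ell$ as in Proposition \ref{prop:density} with
\begin{equation}\label{eq:lambda}
a+A_K\le\lambda/8 .
\end{equation}
For bounded $g$ put $Pg(x)=\int g(y)p(y-x)\,dy$. Let $w\in\cS(a)$, and define $v=\theta Pw$. Then $v$ has compact support and $|v|\le\theta$. The translation estimate $\|p(\cdot+z)-p\|_1\le\ell|z|$, valid for every $BV$ function of total variation $\ell$ \cite[Remark 3.25]{AFP00}, gives
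\[
|v(x)-v(y)|\le\theta\min\{2,\ell|x-y|\}.
\]
Hence $v\in H$. By \eqref{K} and \eqref{eq:density}, the integral defining $\op v(x)$ converges absolutely and is bounded by $\theta C_0\lambda=\lambda/8$. Therefore
\begin{equation}\label{eq:remainder}
|\op(w-v)|\le a+\lambda/8 .
\end{equation}

We claim that $h:=w-v-\kappa\le0$. Since $w\le1$, we have $h\le\theta(\frac12-Pw)$. It follows that $h\le1$, and that $Pw<\frac12$ on the set $\{h>0\}$. On this set, then,
\[
Ph=Pw-Pv-\kappa<\frac12+\theta-\Big(1-\frac\theta2\Big)\le-\frac5{16}.
\]
As $K(x,y)\ge\lambda p(y-x)$ and $h^-\ge-h$, we obtain
\[
\int h^-(y)K(x,y)\,dy\ge-\lambda Ph(x)\ge\frac{5\lambda}{16}\qquad\text{for a.e.\ }x\in\{h>0\}.
\]
Apply Lemma \ref{lem:test} to $w-v$, with $t=\kappa$ and with a ball containing the support of $w-v$ as the domain. Together with \eqref{eq:remainder} and $h^+\le1$, it yields
\[
\Big(a+\frac\lambda8\Big)\int h^+dx\ \ge\ \cE(w-v,h^+)\ \ge\ \Big(\frac{5\lambda}{16}-A_K\Big)\int h^+dx .
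\]
By \eqref{eq:lambda} this forces $h^+=0$, as claimed.

The same argument for $-w$ gives $|w-v|\le\kappa$, which is \eqref{eq:idea}. By \eqref{eq:lambda} and \eqref{eq:remainder}, the function $w'=(w-v)/\kappa$ belongs to $\cS(a')$ with $a'=\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the more general statement of \cite[Theorem 5.1]{JKW}. As there, $u$ is said to have a \emph{bounded $j$-tail} in $\Omega$ if $x\mapsto\int_{|y-x|\ge r}|u(y)|j(y-x)\,dy$ belongs to $L^\infty_{\loc}(\Omega)$ for each $r>0$. For open sets $B_*\Subset B\Subset\Omega$, the quantity
\[
T(u,B_*,B)=\esssup_{x\in B_*}\int_{\R^N\setminus B}|u(y)|j(y-x)\,dy
\]
is then finite.

\begin{thm}\label{thm:general}
Under the assumptions of Section \ref{sec:approx}, let $f,W\in L^\infty_{\loc}(\Omega)$. Suppose that $u\in L^\infty_{\loc}(\Omega)$ has a bounded $j$-tail in $\Omega$ and is a weak solution of \eqref{eq:main} in every open set $\Omega'\Subset\Omega$. Then $u$ agrees a.e.\ in $\Omega$ with a continuous function. Given open sets $A\Subset B_*\Subset B\Subset\Omega$, this function satisfies
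\[
|u(x)-u(y)|\le\omega(|x-y|)\big(\|u\|_{L^\infty(B)}+\|f\|_{L^\infty(B_*)}+T(u,B_*,B)\big)\qquad(x,y\in A),
\]
where $\omega$ is continuous and nondecreasing, $\omega(0)=0$, and $\omega$ does not depend on $u$ or $f$.
\end{thm}

To deduce Theorem \ref{thm:main}, choose any open $B_*$ with $A\Subset B_*\Subset B$. A bounded function $u$ has a bounded $j$-tail, and $T(u,B_*,B)\le L(d)\|u\|_\infty$ with $d=\dist(B_*,B^c)$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textbf{Step 1.} We first consider $w\in\cS(1)$. Put $w_0=w$ and $a_0=1$. Applying Theorem \ref{thm:approx} repeatedly, we obtain numbers $a_n,\ell_n$, independent of $w$, and decompositions
\[
w_n=v_n+\kappa w_{n+1},\qquad w_{n+1}\in\cS(a_{n+1}),
\]
where $|v_n|\le1$ and $v_n$ is Lipschitz with constant $\ell_n$. Since $|w_n|\le1$ for all $n$, we have $w=\sum_{n\ge0}\kappa^nv_n$ almost everywhere. The series converges uniformly, and its sum has the modulus of continuity
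\begin{equation}\label{eq:omega}
\omega_0(t)=\sum_{n=0}^\infty\kappa^n\min\{2,\ell_nt\}.
\end{equation}
This series also converges uniformly, so $\omega_0$ is continuous and nondecreasing with $\omega_0(0)=0$.

\medskip
\textbf{Step 2.} We reduce the theorem to Step 1. Let
\[
S=\|u\|_{L^\infty(B)}+\|f\|_{L^\infty(B_*)}+T(u,B_*,B).
\]
We may assume $S>0$. Fix $\chi\in C_c^\infty(B_*)$ with $1_A\le\chi\le1$. For $x\in B_*$ and $y\in\R^N$,
\[
|(\chi u)(x)-(\chi u)(y)|\le|u(x)-u(y)|+S|\chi(x)-\chi(y)|,
\]
so $\chi u\in H$. For $\phi\in C_c^\infty(\R^N)$, we integrate the identity
\[
\big((\chi u)(x)-(\chi u)(y)\big)\phi(x)=\big(u(x)-u(y)\big)(\chi\phi)(x)+\big(\chi(x)-\chi(y)\big)u(y)\phi(x)
\]
against $K$ and use \eqref{eq:weak} with the test function $\chi\phi$. This gives $\cE(\chi u,\phi)=\int g\phi\,dx$, where
\[
g(x)=\chi(x)(Wu+f)(x)+\int\big(\chi(x)-\chi(y)\big)u(y)K(x,y)\,dy .
\]
The last integral converges absolutely and is bounded. Indeed, the part over $y\in B$ is at most $\Lambda S\int\min\{1,\|\nabla\chi\|_\infty|z|\}j(z)\,dz$, which is finite by \eqref{A1}. The part over $y\notin B$ vanishes unless $x\in B_*$, and is then at most $\Lambda T(u,B_*,B)$. Hence $|g|\le CS$, where $C\ge1$ depends only on $\Lambda$, $j$, $\chi$ and $\|W\|_{L^\infty(B_*)}$.

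Thus $\chi u/(CS)\in\cS(1)$. By Step 1, $u$ has a continuous representative in $A$ which satisfies the asserted estimate with $\omega=C\omega_0$. The representatives obtained for different sets $A$ agree where these sets overlap, so they define a continuous function on $\Omega$.
\end{proof}

\begin{remark}
Formula \eqref{eq:omega} also yields a modulus of the form found in \cite{KaMi17}. Suppose in addition that $L(s)\le C(r/s)^\gamma L(r)$ for all small $s\le r$. Then every small $r$ can be used in the proof of Proposition \ref{prop:density}, with $\lambda$ comparable to $L(r)$ and $\ell\le C/r$. Since $a'=\lambda$ and only \eqref{eq:lambda} is required, the $n$-th step can use a radius $r_n$ with $L(r_n)=Q^{n+1}$, where $Q\ge2$ is large and fixed. Then $r_m/r_n\le CQ^{n-m}$ for $n\le m$. For $r_{m+1}<t\le r_m$ we get
\[
\omega_0(t)\le C\sum_{n\le m}\kappa^nQ^{n-m}+2\sum_{n>m}\kappa^n\le C\kappa^m\le CL(t)^{-\beta},\qquad\text{where }Q^{-\beta}=\kappa .
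\]
For $j(z)=|z|^{-N}1_{B_1}(z)$, and for its restriction to a circular cone, this is $C|\log t|^{-\beta}$.
\end{remark}

\end{document}
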